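\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tB}{\widetilde B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}
\newcommand{\rd}{\mathrm d}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Near resonance at the critical bandwidth]{Near Resonance Approximation of Rotating Navier-Stokes Equations at the Critical Bandwidth}
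\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The near resonance approximation of the rotating Navier-Stokes equations keeps the triads whose inertial wave frequencies cancel up to a bandwidth $\delta$. Cheng and Sakellaris proved its global well-posedness on three-dimensional tori when $\delta\log\frac1\delta\lesssim\kappa^{-1}$, where $\kappa$ is the largest wavenumber of the triad. We prove global well-posedness for $\delta\lesssim\kappa^{-1/2}$, for data of any size in $H^s$ with $s\ge\frac14$, any rotation rate and any aspect ratios. For $s>\frac14$ the bounds are uniform in the rotation rate. The exponent $\frac12$ is energy-critical: our key estimate fails for every wider bandwidth. The two-dimensional type of estimate used in earlier work is shown to hold exactly when $\delta\lesssim\kappa^{-1}$. To get past it, we replace integer point counting by a nonlinear Brascamp-Lieb inequality and control the gradient of the horizontal velocity first.
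\end{abstract}

\maketitle

\section{\bf Introduction}

We study how many triad interactions of the rotating Navier-Stokes equations can be kept without losing global regularity. The domain is the flat torus with periods $(2\pi\mathsf L_1,2\pi\mathsf L_2,2\pi)$. Its nonzero wavevectors form the set
\[
\Gamma=\big(\mathsf L_1^{-1}\mathbb Z\times\mathsf L_2^{-1}\mathbb Z\times\mathbb Z\big)\setminus\{0\}.
\]
Velocity fields $u=(u^1,u^2,u^3)=\sum_{n\in\Gamma}u_ne^{in\cdot x}$ are real, divergence-free and of zero mean, and $u^h=(u^1,u^2,0)$. We put $\|u\|_s^2=\sum|n|^{2s}|u_n|^2$, also for sequences on $\Gamma$, and $\ip{\cdot,\cdot}$ is the inner product of $\|\cdot\|_0$. With $\mathbb P$ the Leray projection and $\mathbf e=(0,0,1)$, the Coriolis operator is $\cL u=\mathbb P(\mathbf e\times u)$. It is skew-adjoint, and its eigenvalues at the wavevector $n$ are $\pm in_3/|n|$.

A \emph{triad} is a triple $(n,k,m)\in\Gamma^3$ with $n+k+m=0$. Let $\kappa_-$ and $\kappa_+$ be the least and the greatest of $|n|,|k|,|m|$, and let
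\[
\omega_*=\min_{\sigma\in\{\pm\}^3}\Big|\sigma_1\frac{n_3}{|n|}+\sigma_2\frac{k_3}{|k|}+\sigma_3\frac{m_3}{|m|}\Big|,\qquad
\Theta=\max\Big\{\frac{|n_3|}{|n|},\frac{|k_3|}{|k|},\frac{|m_3|}{|m|}\Big\}.
\]
For a set $\cN$ of triads, the {\bf near resonance (NR) approximation} of Cheng and Sakellaris \cite{CS1} is
\begin{equation}\label{NR}
\partial_tu+\tB(u,u)=\Omega\cL u+\mu\Delta u,\qquad
\tB(u,v)=\mathbb P\sum_{(n,k,m)\in\cN}i(u_k\cdot m)\,v_m\,e^{-in\cdot x},
\end{equation}
with $\mu>0$ and $\Omega\in\bR$. Keeping all triads gives the rotating Navier-Stokes equations. A weak solution is a function in $C([0,\infty);L^2)\cap L^2(0,\infty;H^1)$ whose Fourier coefficients satisfy \eqref{NR}.

We call $\cN$ {\bf admissible of order $\alpha$} if it is invariant under permutations and under $(n,k,m)\mapsto-(n,k,m)$, and if, for some constant $\hat c$,
\begin{equation}\label{band}
\omega_*\le\hat c\,\kappa_+^{-\alpha}\qquad\text{on }\cN.
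\end{equation}
The main theorem of \cite{CS1} treats $\cN=\{\omega_*\le\delta(\kappa_+)\}$ under the conditions $\delta<\frac12$ and $\delta\log\frac1\delta\lesssim\kappa_+^{-1}$. These sets are admissible of order $1$. We reach order $\frac12$. Below, constants may depend on $\alpha$, $\hat c$, the Sobolev indices, and upper and lower bounds for $\mathsf L_1,\mathsf L_2$.

\begin{theorem}[{\bf Global well-posedness up to the critical bandwidth}]\label{thm:main}
Let $\cN$ be admissible of order $\alpha\in[\frac12,1]$, and put $a=\frac12(1-\alpha)\in[0,\frac14]$ and $E_0=\|u_0\|_0^2$.

{\rm(i)} For $s\ge a$ and $u_0\in H^s$, equation \eqref{NR} has a unique solution
\[
u\in C([0,\infty);H^s)\cap L^2(0,\infty;H^{s+1})
\]
with datum $u_0$. It is smooth for $t>0$ and depends on $u_0\in H^s$ in a locally Lipschitz way. For all $t\ge0$,
\begin{gather}
\|u(t)\|_0^2+2\mu\int_0^t\|u\|_1^2=E_0,\label{energy}\\
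\|u(t)\|_s^2+\mu\int_0^t\|u\|_{s+1}^2\le\|u_0\|_s^2\,e^{CI/\mu},\qquad I:=\int_0^\infty\|u\|_{1+a}^2<\infty.\label{Hs}
\end{gather}

{\rm(ii)} If $\alpha=1$, then $I\le E_0/(2\mu)$. If $s>a$, then $I$ is bounded in terms of $\mu$ and $\|u_0\|_s$, uniformly in $\Omega$ and in the choice of $\cN$.

{\rm(iii)} Every $u_0\in L^2$ is the datum of a global weak solution that is smooth for $t>0$ and satisfies \eqref{energy}.
\end{theorem}

The case $\alpha=1$ is \cite[Theorem 1.1]{CS1} with the logarithm removed. The case $\alpha=\frac12$ widens the band by a further factor $\kappa_+^{1/2}$. The theorem rests on three estimates.

\begin{theorem}[{\bf Nonlinear estimates}]\label{thm:est}
Under the same assumptions on $\cN$, for smooth $u,v$ and $s\ge0$,
\begin{align}
\|\tB(u,v)\|_{s-1}&\lesssim\|u\|_{a+\frac18}\|v\|_{s+\frac78}+\|u\|_{s+\frac78}\|v\|_{a+\frac18},\label{bil}\\
|\ip{\tB(u,u),(-\Delta)^su}|&\lesssim\|u\|_{1+a}\|u\|_s\|u\|_{s+1},\label{comm}\\
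|\ip{\tB(u,u),\Delta u^h}|&\lesssim\|u\|_1\|u^h\|_1\|u^h\|_2.\label{hor}
\end{align}
\end{theorem}

For $a=0$, \eqref{comm} is an estimate of two-dimensional type, as in \cite[Theorem 1.3]{CS1}, and it closes against the energy. For $a>0$ it does not. The loss comes from nearly horizontal triads, and it disappears in \eqref{hor} because every term there carries a vertical derivative. The next result makes this quantitative. For dyadic $M\le N$, let $\cN_N$ consist of the triads of $\cN$ with $\frac N2<\kappa_+\le N$, and let $\cN_{M,N}$ consist of those that also have $\frac M2<\kappa_-\le M$.

\begin{theorem}[{\bf Restricted convolution}]\label{thm:conv}
Under the same assumptions on $\cN$, for nonnegative sequences $f,g,h$,
\begin{align}
\sum_{\cN_N}\Theta\,f_ng_kh_m&\lesssim N\,\|f\|_0\|g\|_0\|h\|_0,\label{convA}\\
\sum_{\cN_{M,N}}f_ng_kh_m&\lesssim M^{a+\frac14}N^{\frac34}\,\|f\|_0\|g\|_0\|h\|_0.\label{convB}
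\end{align}
\end{theorem}

Counting the triads through a fixed wavevector and applying the Cauchy-Schwarz inequality gains at best a factor $\delta^{1/2}$ over the unrestricted sum. The gain in \eqref{convA} is the full factor $\delta=N^{-1/2}$. Neither of the two thresholds $\alpha=\frac12$ and $\alpha=1$ can be moved.

\begin{theorem}[{\bf Optimality}]\label{thm:opt}
Let $\cN=\{\omega_*\le\delta(\kappa_+)\}$, where $\delta$ is nonincreasing with values in $(0,1]$.

{\rm(i)} Estimate \eqref{hor} holds if and only if $\delta(\kappa)=O(\kappa^{-1/2})$. If this condition fails, there are smooth data of arbitrarily small energy for which $\|u^h\|_1$ and $\|u\|_1$ initially increase.

{\rm(ii)} For $a\in[0,\frac14]$, estimate \eqref{comm} with $s=1$ holds if and only if $\delta(\kappa)=O(\kappa^{2a-1})$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:opt} says that the equation is energy-supercritical for $\alpha<\frac12$. It does not assert blow-up there, and that range is left open. Since $\omega_*\le1$ for every triad, its endpoint $\alpha=0$ contains the Navier-Stokes equations themselves. We also do not claim uniqueness in Theorem \ref{thm:main}(iii) when $a>0$.
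\end{remark}

\subsection{Literature}
Global regularity on tori under fast rotation is due to Babin, Mahalov and Nicolaenko \cite{BMN}, who bounded a restricted convolution by counting exact resonances. See also \cite[Ch.~6]{CDGG} and the sharper count in \cite{KY}. Cheng and Sakellaris carried this method over to near resonances in \cite{CS1}, and to the Boussinesq system in \cite{CS2}, where purely fast triads have bandwidth $O(\kappa_+^{-1})$. To our knowledge, \cite{CS1} gives the widest bandwidth previously known for \eqref{NR}. Its Appendix C shows that the count, including the logarithm, is sharp, so a wider band needs another method. The error estimate \cite[Theorem 1.4]{CS1} asks only for a lower bound on $\delta$, so it also covers the wider models.

That transversality improves on the Cauchy-Schwarz bound is the content of the nonlinear Loomis-Whitney inequality \cite{BCW,BHT}, which was used on tori in \cite{KS}. For inertial waves, transversality fails along a curve of triad shapes. We treat this degeneracy with Duncan's algebraic Brascamp-Lieb inequality \cite{Du}, which builds on \cite{Zh,ZK}. It is the only deep result that we quote. Estimate \eqref{convB} is a relative of the $L^4$ Strichartz estimate in $\bR^3$ \cite{KLT}, and the helical description of resonant triads goes back at least to \cite{Wa}. Controlling a flow through two velocity components, or through the vertical vorticity and vertical derivatives, is an idea from regularity criteria such as \cite{BC,CZ}. The uniformity in $\Omega$ uses the averaging argument of \cite{BMN} and \cite[\S6]{CS1}.

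\subsection{Outline}
In \S\ref{s:geo} we compute the transversality of three inertial waves and show that, where it fails, a natural vector field rotates around the degenerate set. In \S\ref{s:conv} this rotation gives Theorem \ref{thm:conv} with no logarithmic loss. Theorems \ref{thm:est} and \ref{thm:main} are proved in \S\ref{s:proofs}, and Theorem \ref{thm:opt} in Appendix \ref{s:opt}.

\section{\bf Geometry of Near Resonant Triads}\label{s:geo}

In this section a triad is a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of vectors in $\bR^3$ with sum zero. The space of triads carries the measure $\rd\xi=\rd\xi_1\rd\xi_2$, and indices are read modulo $3$. Fix signs $\sigma_j$ and put
\[
\lambda_j=\sigma_j|\xi_j|,\qquad\Phi=\sum_j\frac{\mathbf e\cdot\xi_j}{\lambda_j},\qquad
v_j=\nabla_{\xi_j}\frac{\mathbf e\cdot\xi_j}{\lambda_j},\qquad Y=\sum_jv_j\times v_{j+1}.
\]
The $v_j$ are the group velocities, and $Y=(v_1-v_3)\times(v_2-v_3)$ vanishes when they are collinear.

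\subsection{Coordinates}
Outside a null set, the triad spans a plane that is neither horizontal nor vertical. Let $\nu$ be its upward unit normal. Define $\beta\in(0,\frac\pi2)$ and an orthonormal basis $\bt,\bh$ of the plane by
\[
\mathbf e=\sin\beta\,\bt+\cos\beta\,\nu,\qquad\bh=\nu\times\bt .
\]
Identify the plane with $\mathbb C$ so that $\bt=1$ and $\bh=i$, and write
\[
\xi_j/\lambda_j=z_j=e^{i\vartheta_j}=c_j+is_j,\qquad\theta_j=\vartheta_{j+2}-\vartheta_{j+1},\qquad\ell_j=\sin\theta_j.
\]
Since $\sum\ell_jz_j=0$, we have $\lambda_j=R\ell_j$ for some real $R\ne0$. We use the following functions of the angles $\vartheta\in(\bR/2\pi\mathbb Z)^3$:
\begin{gather*}
w=\sum z_j=\sC+i\sS,\qquad\zeta=z_1z_2z_3,\qquad p=\sum\ell_j,\qquad\ell=\max|\ell_j|,\qquad\bar c=\max|c_j|,\\
y=w^2-3\zeta\bar w,\qquad G=9-10|w|^2-|w|^4+\Re(6w^3\bar\zeta+2y).
\end{gather*}
In this notation $\Phi=\sC\sin\beta$ and $\Theta=\bar c\sin\beta$.

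\begin{lemma}\label{lem:id}
With $\gamma=|w|^2-1$,
\begin{equation}\label{ids}
\ell_1\ell_2\ell_3=-\tfrac14\gamma p,\qquad
\sum_j(\ell_{j+1}-\ell_{j+2})s_jz_j=-\tfrac14\gamma y,\qquad
\sum_j\ell_j^2s_{j+1}s_{j+2}=\tfrac1{16}\gamma G.
\end{equation}
Consequently $p\neq0$ and
\begin{equation}\label{Y}
Y=\frac1{pR^2}\Big(-\tfrac14G\sin^2\beta\;\nu+\sin\beta\cos\beta\;y\Big).
\end{equation}
\end{lemma}

\begin{proof}
As $\sum\theta_j=0$, we have $p=-4\prod\sin\frac{\theta_j}2$ and $\gamma=8\prod\cos\frac{\theta_j}2$. This gives the first identity. Let $w_2=\sum z_j^2$ and $w_3=\sum z_j^3$. Since $\sum z_jz_{j+1}=\zeta\bar w$, Newton's identities give
\begin{equation}\label{newton}
w_2=w^2-2\zeta\bar w,\qquad w_3=w^3-3\gamma\zeta,\qquad w_3\bar w-w^2=\gamma y.
\end{equation}
Because $\ell_{j+1}-\ell_{j+2}=\Im(z_j\bar w)$, the second sum in \eqref{ids} equals
\[
-\tfrac14\sum z_j(z_j-\bar z_j)(z_j\bar w-\bar z_jw)=-\tfrac14(w_3\bar w-w^2).
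\]
For the third sum, use $2s_{j+1}s_{j+2}=\cos\theta_j-\Re(z_{j+1}z_{j+2})$ together with
\begin{align*}
\sum\ell_j^2\cos\theta_j&=\tfrac18\big(|w|^2-|w_3|^2\big)=\tfrac18\gamma\big(9-10|w|^2-|w|^4+6\Re(w^3\bar\zeta)\big),\\
\sum\ell_j^2z_{j+1}z_{j+2}&=\tfrac14\big(2\zeta\bar w-w_3\bar w+w_2\big)=-\tfrac14\gamma y.
\end{align*}
Finally $\lambda_jv_j=\cos\beta\,\nu-\sin\beta\,s_j\,iz_j$, so that
\[
R^2\ell_j\ell_{j+1}\;v_j\times v_{j+1}=\sin^2\beta\;\ell_{j+2}s_js_{j+1}\,\nu+\sin\beta\cos\beta\,(s_{j+1}z_{j+1}-s_jz_j).
\]
Multiply by $\ell_{j+2}$, sum over $j$ and apply \eqref{ids}.
\end{proof}

\subsection{A vector field on the space of triads}
Let $X$ be the vector field
\begin{equation}\label{X}
\dot\xi_j=(\bt\cdot\xi_j)\,Y=\lambda_jc_j\,Y.
\end{equation}
Differentiating $\nu\cdot\xi_j=0$ gives $\dot\nu=-(Y\cdot\nu)\bt$. Hence $\dot\beta=Y\cdot\nu$, $\dot\bh=0$, and $\dot\bt$ is parallel to $\nu$. The angles are therefore moved only by the tangential part of $Y$. By \eqref{Y},
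\[
X\beta=-\frac{G\sin^2\beta}{4pR^2},\qquad XG=\frac{\sin\beta\cos\beta}{pR^2}\,ZG,\qquad\text{where }Z=\sum_jc_j\Im(\bar z_jy)\,\partial_{\vartheta_j}.
\]
For the two functions $\psi_1=\tan\beta$ and $\psi_2=G\tan\beta$, this gives
\begin{equation}\label{Xpsi}
X\psi_1=-\frac{G\,\psi_1^2}{4pR^2},\qquad X\psi_2=-\frac{\frac14\psi_2^2-\sin^2\beta\;ZG}{pR^2}.
\end{equation}
Transversality fails where $\cos\beta=G=0$. The next lemma shows that the two terms of $X\psi_2$ have the same sign there.

\begin{lemma}\label{lem:sign}
If $\sC=0$, $G=0$ and $\sS^2\le4$, then $ZG<0$.
\end{lemma}

\begin{proof}
Put $r=\sS^2$ and $x=\sS\Im\zeta$. When $\sC=0$, \eqref{newton} gives
\begin{gather*}
G=9-12r-r^2-6(1+r)x,\qquad y=i\sS(i\sS+3\zeta),\qquad|i\sS+3\zeta|^2=r+9+6x,\\
w_3+w=-(r-1)(i\sS+3\zeta),\qquad w_2=-r+2i\sS\zeta .
\end{gather*}
From the definition of $Z$, still with $\sC=0$,
\begin{align*}
Zw&=\tfrac12\sC y-\tfrac14\bar y(w_3+w)=-\tfrac i4\sS(r-1)(r+9+6x),\\
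Z(\vartheta_1+\vartheta_2+\vartheta_3)&=\tfrac12\Im\big(y(3+\bar w_2)\big)=\tfrac12\sS(9-r)\Re\zeta .
\end{align*}
In particular $Z\sC=0$, so the above expression for $G$ may be differentiated along $Z$. We have
\[
Zr=-\tfrac12r(r-1)(r+9+6x),\qquad Zx=-\tfrac14x(r-1)(r+9+6x)+\tfrac12(9-r)(r-x^2),
\]
and therefore
\[
ZG=\tfrac12(r-1)(r+9+6x)(12r+2r^2+9rx+3x)-3(1+r)(9-r)(r-x^2).
\]
Now $G=0$ means $6x=(9-12r-r^2)/(1+r)$, and then
\begin{gather*}
r+9+6x=\frac{2(9-r)}{1+r},\qquad12r+2r^2+9rx+3x=\frac{r^3-9r^2+39r+9}{2(1+r)},\\
r-x^2=\frac{(9-r)(r^3-3r^2+27r-9)}{36(1+r)^2}.
\end{gather*}
Since $x^2\le r\le4$, the last formula forces $r\ge\frac13$. Substitution gives
\[
ZG=-\frac{9-r}{12(1+r)^2}\Big(r^4(5-r)+r(18r^2-90r+351)-27\Big).
\]
The quadratic in the bracket always exceeds $238$, so the bracket is positive for $\frac13\le r\le4$.
\end{proof}

\begin{proposition}\label{prop:point}
There is an absolute constant $c_0\in(0,\frac12]$ with the following property. If $\max|\xi_j|\le1$ and $|\Phi|\le c_0\Theta$, then
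\begin{equation}\label{point}
|X\psi|\gtrsim\bar c\,(\sin^2\beta+\psi^2)\qquad\text{for }\psi=\psi_1\text{ or for }\psi=\psi_2 .
\end{equation}
\end{proposition}

\begin{proof}
The assumptions say that $|R|\ell\le1$ and $|\sC|\le c_0\bar c$. We have
\[
|c_i^2-c_j^2|=|\sin(\vartheta_i-\vartheta_j)\sin(\vartheta_i+\vartheta_j)|\le2\ell\bar c,
\]
so each $|c_j|$ is at least $\bar c-2\ell$. Thus $\sC$ lies within $4\ell$ of an odd multiple of $\bar c$. Since $|\sC|\le\frac12\bar c$, it follows that $\bar c\le8\ell$.

Each point of the compact set $\{\sC=0\}\subset(\bR/2\pi\mathbb Z)^3$ has a neighbourhood on which
\[
\text{either\quad(A)\; }\ell\,|G|\gtrsim|p|\qquad\text{or\quad(B)\; }-ZG\gtrsim1 .
\]
Indeed, if $G\ne0$ at the point, (A) follows from $|p|\le3\ell$. If $G=0$ and $\sS^2\le4$, (B) follows from Lemma \ref{lem:sign}. If $\sS^2>4$, then nearby the $s_j$ have one sign and stay away from zero, and $3\le\gamma\le8$. In this case \eqref{ids} gives $G\gtrsim\ell^2$ and $|p|\lesssim\ell^3$, which is (A). For small $c_0$, finitely many of these neighbourhoods cover $\{|\sC|\le c_0\}$.

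Now use \eqref{Xpsi} and $R^{-2}\ge\ell^2$. In case (A), $|X\psi_1|\gtrsim\ell\psi_1^2$, and $\psi_1\ge\sin\beta$. In case (B), $|X\psi_2|\gtrsim\ell(\psi_2^2+\sin^2\beta)$.
\end{proof}

\section{\bf Restricted Convolution and the Brascamp-Lieb Inequality}\label{s:conv}

Let $d_1+\dots+d_J=2d$. For linear maps $L_j:\bR^d\to\bR^{d_j}$, let $\BL(L)\in(0,\infty]$ be the best constant in
\[
\int_{\bR^d}\prod_jf_j(L_jx)\,\rd x\le\BL(L)\prod_j\|f_j\|_{L^2},\qquad f_j\ge0.
\]
The following is Duncan's theorem \cite[Theorem 1.5]{Du} with all exponents equal to $\frac12$. We state it only for rational maps, which belong to the quasialgebraic class treated there.

\begin{theorem}[Duncan]\label{thm:duncan}
Let $O\subset\bR^d$ be open, and let $\Psi_j:O\to\bR^{d_j}$ be rational maps without poles in $O$. There is a constant $C$ such that, for all $f_j\ge0$,
\begin{equation}\label{duncan}
\int_O\prod_jf_j(\Psi_j(x))\,\frac{\rd x}{\BL(\rd\Psi(x))}\le C\prod_j\|f_j\|_{L^2}.
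\end{equation}
\end{theorem}

We apply it on the six-dimensional space of triads to the maps
\begin{equation}\label{maps}
\Psi=(\xi_1,\ \xi_2,\ \xi_3,\ \psi,\ \Phi,\ \Phi),\qquad\psi\in\{\psi_1,\psi_2\},
\end{equation}
whose target dimensions add up to $12$. Let $\phi$ be the azimuth of $\nu$. Outside a null set, $R$ and the tangents of $\beta/2$, $\phi/2$, $\vartheta_1/2$, $\vartheta_2/2$, $\vartheta_3/2$ are coordinates, and in them all the maps \eqref{maps} are rational. The measure $\rd x/\BL(\rd\Psi(x))$ does not depend on the coordinates. So \eqref{duncan} holds for \eqref{maps}, and we may compute $\BL$ with respect to $\rd\xi$.

\begin{lemma}\label{lem:BL}
If $\max|\xi_j|\le1$, then $\BL(\rd\Psi)^{-2}\ge|X\psi|/(2\bar c)$.
\end{lemma}

\begin{proof}
We may assume $X\psi\neq0$, so $Y\ne0$. Use on $\bR^3$ the linear coordinates
\[
A=(v_1-v_3)\cdot\eta,\qquad B=(v_2-v_3)\cdot\eta,\qquad T=Y\cdot\eta/|Y|^2 .
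\]
They preserve volume, and $Y$ has coordinates $(0,0,1)$. On a tangent vector $(\eta_1,\eta_2,\eta_3)$, where $\sum\eta_j=0$, we have
\[
\rd\Phi=A_1+B_2,\qquad\rd\psi=\varphi_1T_1+\varphi_2T_2+(\text{terms in the }A_j,B_j).
\]
By \eqref{X}, $X\psi=\varphi_1\lambda_1c_1+\varphi_2\lambda_2c_2$. So $\varphi:=\max(|\varphi_1|,|\varphi_2|)\ge|X\psi|/(2\bar c)$.

Consider the integral of $f_1(\eta_1)f_2(\eta_2)f_3(\eta_3)\,f_4(\rd\psi)\,(f_5f_6)(\rd\Phi)$. Integrate first in $T_1,T_2$. Apply the Cauchy-Schwarz inequality to $f_1f_4$ and $f_2f_3$ if $\varphi=|\varphi_2|$, and to $f_2f_4$ and $f_1f_3$ otherwise. The inner integral of $f_1f_2f_3f_4$ is at most
\[
\varphi^{-1/2}\|f_4\|_{L^2}\prod_{j=1}^3F_j(A_j,B_j),\qquad F_j(A,B)=\|f_j(A,B,\cdot)\|_{L^2}.
\]
Next take $\tau=A_1+B_2$, $A_1$, $A_3$, $B_3$ as variables, which is a volume-preserving change. The product becomes
\[
F_1(A_1,A_1-B_3-\tau)\;F_2(-A_1-A_3,\tau-A_1)\;F_3(A_3,B_3).
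\]
For fixed $\tau$, the Loomis-Whitney inequality bounds its integral by $\prod_{j\le3}\|f_j\|_{L^2}$. Finally $\int f_5f_6\,\rd\tau\le\|f_5\|_{L^2}\|f_6\|_{L^2}$. Hence $\BL\le\varphi^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $f_1,f_2,f_3\ge0$ have unit $L^2$ norm and be supported in the unit ball. Suppose $f_1$ is supported in the ball of radius $\epsilon\le1$ about the origin. Then for all $\delta>0$,
\begin{equation}\label{cont}
\int_{|\Phi|\le\delta}\Theta\prod_jf_j(\xi_j)\,\rd\xi\lesssim\delta,\qquad\qquad
\int_{|\Phi|\le\delta}\prod_jf_j(\xi_j)\,\rd\xi\lesssim\delta^{1/2}\epsilon^{3/4}.
\end{equation}
\end{proposition}

\begin{proof}
For dyadic $b\le1$, let $\Sigma_b$ be the set where $|\Phi|\le\min(\delta,c_0\Theta)$ and $\frac b2<\sin\beta\le b$. In \eqref{duncan} take
\[
f_4(\psi)=\Big(\frac b{b^2+\psi^2}\Big)^{1/2},\qquad f_5=f_6=\mathbf 1_{[-\delta,\delta]},
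\]
so that $\|f_4\|_{L^2}^2=\pi$. By Proposition \ref{prop:point} and Lemma \ref{lem:BL}, at almost every point of $\Sigma_b$ with $\max|\xi_j|\le1$, one of the two choices of $\psi$ gives $f_4(\psi)/\BL\gtrsim b^{1/2}$. Adding the two resulting inequalities, we obtain
\begin{equation}\label{gain}
\int_{\Sigma_b}\prod f_j\,\rd\xi\lesssim\delta\,b^{-1/2}.
\end{equation}
On the other hand, $\Theta\le b$ confines $\xi_1$ to a slab of volume $O(\epsilon^3b)$. So Young's inequality gives, for every $b>0$,
\begin{equation}\label{slab}
\int_{\Theta\le b}\prod f_j\,\rd\xi\lesssim\epsilon^{3/2}b^{1/2}.
\end{equation}
On $\Sigma_b$ we have $\Theta\le b$. The sets $\Sigma_b$ therefore contribute $O(\sum_b\delta b^{1/2})=O(\delta)$ to the first integral. To the second they contribute at most a constant times
\[
\sum_b\min\big(\delta b^{-1/2},\,\epsilon^{3/2}b^{1/2}\big)\lesssim\delta^{1/2}\epsilon^{3/4}.
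\]
On the rest of $\{|\Phi|\le\delta\}$ we have $\Theta\le\delta/c_0$ almost everywhere. There \eqref{slab} with $b=1$ gives the first bound, and \eqref{slab} with $b=\delta/c_0$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Normalise the three sequences. By symmetry we may assume $|n|=\kappa_-$, and we may fix the signs $\sigma$ that attain $\omega_*$. Note that $N\ge M\gtrsim1$.

Let $r_0=\frac14\min_{n\in\Gamma}|n|$. Extend $f$ and $g$ to $\bR^3$ as constants on the balls of radius $r_0/2$ about the points of $\Gamma$, and by zero elsewhere. Extend $h$ likewise with radius $r_0$. To each lattice triad attach the real triads with $|\xi_1-n|\le r_0/2$ and $|\xi_2-k|\le r_0/2$. These sets are disjoint and have a fixed positive measure. On each of them the product of the extensions is $f_ng_kh_m$, and $\Phi$ and $\Theta$ differ from their lattice values by $O(1/\kappa_-)$. So the sums are bounded by integrals as in \eqref{cont}. Rescaling the ball of radius $2N$ to the unit ball produces a factor $O(N^{3/2})$.

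On $\cN_{M,N}$, the attached triads satisfy $|\Phi|\lesssim N^{-\alpha}+M^{-1}\lesssim M^{-\alpha}$. The second bound of \eqref{cont}, with $\epsilon=M/N$, gives
\[
N^{3/2}M^{-\alpha/2}(M/N)^{3/4}=M^{a+1/4}N^{3/4},
\]
which is \eqref{convB}.

For \eqref{convA}, the triads with $\kappa_-\le N^{1/2}$ contribute $O(N^{3/4})$ by Young's inequality. For the others, $|\Phi|\lesssim N^{-1/2}$ and $\Theta(n,k,m)\le\Theta(\xi)+CN^{-1/2}$. The first term here contributes $O(N^{3/2}N^{-1/2})$ by the first bound of \eqref{cont}. The second contributes the same amount by Young's inequality.
\end{proof}

\section{\bf Proofs of the Main Theorems}\label{s:proofs}

\subsection{Proof of the nonlinear estimates, Theorem \ref{thm:est}}
If $\varsigma_1+\varsigma_2+\varsigma_3=1+a$ and $\varsigma_1<a+\frac14$, then
\begin{equation}\label{sum}
\sum_{\cN,\ |n|=\kappa_-}f_ng_kh_m\lesssim\|f\|_{\varsigma_1}\|g\|_{\varsigma_2}\|h\|_{\varsigma_3}.
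\end{equation}
Indeed, let $g^N$ denote the restriction of $g$ to $\frac N4<|k|\le N$. By \eqref{convB}, the part of the sum over $\cN_{M,N}$ is at most a constant times
\[
(M/N)^{a+\frac14-\varsigma_1}\|f\|_{\varsigma_1}\|g^N\|_{\varsigma_2}\|h^N\|_{\varsigma_3}.
\]
Sum over $M\le N$, and then over $N$ by the Cauchy-Schwarz inequality. We also use that, since $u_k\cdot k=0$,
\begin{equation}\label{div}
u_k\cdot m=-u_k\cdot n,\qquad|u_k\cdot m|\le|u_k|\min(|n|,|m|).
\end{equation}

\emph{Proof of \eqref{bil}.} For a test field $\varphi$, we have $|\ip{\tB(u,v),\varphi}|\le\sum_\cN|n||\varphi_n||u_k||v_m|$. Split the sum according to which wavevector is shortest, and apply \eqref{sum}. Give $|n||\varphi_n|$ the index $-s$. Give the indices $a+\frac18$ and $s+\frac78$ to $u$ and $v$, with $a+\frac18$ going to the one that has the shorter wavevector. Duality gives \eqref{bil}.

\emph{Proof of \eqref{comm}.} Exchanging $n$ and $m$ and using \eqref{div}, we find
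\[
\ip{\tB(u,u),(-\Delta)^su}=\tfrac12\sum_\cN i(u_k\cdot m)(u_m\cdot u_n)\big(|n|^{2s}-|m|^{2s}\big).
\]
We have $\big||n|^{2s}-|m|^{2s}\big|\lesssim|k|\kappa_+^{2s-1}$. This follows from the mean value theorem if $|k|\le\kappa_+/4$, and is trivial otherwise. By \eqref{div}, each summand is therefore $O(\kappa_-\kappa_+^{2s}|u_n||u_k||u_m|)$. Apply \eqref{sum} with indices $(a,0,1)$ to $f_n=|n||u_n|$ and $g_k=h_k=|k|^s|u_k|$.

\emph{Proof of \eqref{hor}.} For scalar functions put $[f,g,h]=\sum_\cN f_ng_kh_m$. This form is symmetric and satisfies
\[
[\partial_jf,g,h]+[f,\partial_jg,h]+[f,g,\partial_jh]=0 .
\]
So it can be integrated by parts like $\int fgh$. In particular $\sum_j[u^j,\partial_jf,f]=0$.

Let $q=\partial_1u^2-\partial_2u^1$. Incompressibility gives
\begin{equation}\label{split}
|n|^2|u^h_n|^2=|q_n|^2+|(\partial_3u)_n|^2 .
\end{equation}
By polarisation, for divergence-free $F$,
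\[
-\ip{F,\Delta u^h}=\ip{\partial_1F^2-\partial_2F^1,q}+\ip{\partial_3F,\partial_3u}.
\]
The right-hand side vanishes on gradients, so for $F=\tB(u,u)$ the projection $\mathbb P$ can be dropped. The transport terms cancel, leaving
\begin{align*}
-\ip{\tB(u,u),\Delta u^h}={}&-[\partial_3u^3,q,q]+[\partial_1u^3,\partial_3u^2,q]-[\partial_2u^3,\partial_3u^1,q]\\
&+\sum_{i,j}[\partial_3u^i,\partial_iu^j,\partial_3u^j].
\end{align*}
Put $V_n=|n||u_n|$ and $W_n=|n||u_n^h|$. By \eqref{split}, the coefficients of $q$ and of $\partial_3u$ are bounded by $W$. Within a triad, those of $\partial_3u^1$ and $\partial_3u^2$ are also bounded by $\Theta W$, and those of $\partial_3u^3$ by $\Theta V$. Each term above is therefore at most $\sum_\cN\Theta V_nW_kW_m$. (In the last sum, take the factor $\Theta$ from the first entry.)

In a triad of $\cN_N$, at least two wavevectors are longer than $N/4$. By \eqref{convA},
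\[
\sum_\cN\Theta V_nW_kW_m\lesssim\sum_NN\|W^N\|_0\big(\|V^N\|_0\|W\|_0+\|V\|_0\|W^N\|_0\big)\lesssim\|V\|_0\|W\|_0\|W\|_1 .
\]
This is \eqref{hor}. \qed

\subsection{Proof of global well-posedness, Theorem \ref{thm:main}}

\emph{Step 1: local theory.} Let $s\ge a$, and define
\[
\cX^s=C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\qquad\cY^s=L^{16}(0,T;H^{s+\frac18})\cap L^{\frac{16}7}(0,T;H^{s+\frac78}).
\]
By interpolation $\cX^s\subset\cY^s$, uniformly in $T$. By \eqref{bil},
\[
\|\tB(u,v)\|_{L^2H^{s-1}}\lesssim\|u\|_{\cY^a}\|v\|_{\cY^s}+\|u\|_{\cY^s}\|v\|_{\cY^a}.
\]
Since $\cL$ is skew-adjoint and commutes with $\Delta$, the linear problem with forcing in $L^2H^{s-1}$ satisfies the heat estimate in $\cX^s$, independently of $\Omega$. Picard iteration thus converges in $\cX^s$ as soon as the free solution is small in $\cY^a$, and the limit has norm at most $C_\mu\|u_0\|_s$. The smallness holds for small $T$. If $s>a$, H\"older's inequality in time shows that $T$ depends only on $\mu$ and $\|u_0\|_s$.

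For two solutions $u,v\in\cX^s$ and $U=(u,v)$, estimate \eqref{bil}, interpolation and Young's inequality give
\[
\frac{\rd}{\rd t}\|u-v\|_s^2+\mu\|u-v\|_{s+1}^2\le C_\mu\Big(\|U\|_{s+\frac18}^{16}+\|U\|_{s+\frac78}^{16/7}\Big)\|u-v\|_s^2 .
\]
The coefficient is integrable in time. This proves uniqueness and, for global solutions, Lipschitz dependence.

We have $\partial_tu\in L^2H^{s-1}$, so energy identities are justified, and \eqref{div} gives \eqref{energy}. From \eqref{comm},
\begin{equation}\label{gron}
\frac{\rd}{\rd t}\|u\|_s^2+\mu\|u\|_{s+1}^2\le C\mu^{-1}\|u\|_{1+a}^2\|u\|_s^2 .
\end{equation}
This gives the inequality in \eqref{Hs}. It also shows that any higher regularity persists for as long as the solution exists in $\cX^a$. As $u(t)\in H^{s+1}$ for almost every $t$, the solution is smooth for $t>0$.

\emph{Step 2: the global bound.} Let $t_0>0$ be in the lifespan, and suppose $\|u(t_0)\|_1^2\le K$. Test \eqref{NR} with $-\Delta u^h$. Using \eqref{hor} and $|\ip{\cL u,\Delta u^h}|\le\|u\|_1^2$, we get
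\[
\frac{\rd}{\rd t}\|u^h\|_1^2\le C\mu^{-1}\|u\|_1^2\|u^h\|_1^2+2|\Omega|\,\|u\|_1^2 .
\]
By \eqref{energy} and Gr\"onwall's inequality,
\begin{equation}\label{uh}
\sup_{t\ge t_0}\|u^h\|_1^2\le\big(K+|\Omega|E_0/\mu\big)\,e^{CE_0/\mu^2}.
\end{equation}
Testing with $-\Delta u$ gives
\begin{equation}\label{H1}
\frac12\frac{\rd}{\rd t}\|u\|_1^2+\mu\|u\|_2^2=-\sum_{i,j,l}[\partial_lu^i,\partial_iu^j,\partial_lu^j].
\end{equation}
Every term on the right has a factor whose coefficients are bounded by $W$. For $i=j=3$ this follows from \eqref{split}. The embedding $H^{3/4}\subset L^4$ gives, for sums over all triads,
\begin{equation}\label{generic}
\sum f_ng_kh_m\lesssim\|f\|_0\|g\|_{\frac34}\|h\|_{\frac34}.
\end{equation}
So the right-hand side of \eqref{H1} is at most
\[
C\|u^h\|_1\|u\|_1^{1/2}\|u\|_2^{3/2}\le\tfrac\mu2\|u\|_2^2+C\mu^{-3}\|u^h\|_1^4\|u\|_1^2 .
\]
Integrating and using \eqref{energy} again, we obtain
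\begin{equation}\label{full}
\|u(t)\|_1^2+\mu\int_{t_0}^t\|u\|_2^2\le K+C\mu^{-4}E_0\sup_{t'\ge t_0}\|u^h(t')\|_1^4 .
\end{equation}
The $H^1$ norm is thus bounded. Since $1>a$, Step 1 extends the solution to all times, and \eqref{full} gives $I<\infty$. This proves (i).

\emph{Step 3: uniformity in $\Omega$.} For $\alpha=1$, assertion (ii) is \eqref{energy}. Let $s>a$. By Step 1 we can choose $t_0$ so that $K$ and $\int_0^{t_0}\|u\|_{1+a}^2$ are bounded in terms of $\mu$ and $\|u_0\|_s$. In view of \eqref{uh} and \eqref{full}, it suffices to bound $\sup_{t\ge t_0}\|u\|_1$ uniformly for $|\Omega|\ge\Omega_0(\mu,K,E_0)$.

Fix a large $\rho$ and split $\cN$ into three symmetric sets:
\[
\{\omega_*\le\kappa_+^{-1}\},\qquad\{\omega_*>\kappa_+^{-1},\ \kappa_+>\rho\},\qquad\{\omega_*>\kappa_+^{-1},\ \kappa_+\le\rho\}.
\]
Let $J_1,J_2,J_3$ be their contributions to the right-hand side of \eqref{H1}. The first set is admissible of order $1$, so \eqref{comm} gives $|J_1|\lesssim\|u\|_1^2\|u\|_2$. In each triad of the second set, two wavevectors are longer than $\rho/2$, so \eqref{generic} gives $|J_2|\lesssim\rho^{-1/2}\|u\|_1\|u\|_2^2$.

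In the eigenbasis of $\cL$, the term $J_3$ is a linear combination of finitely many cubic monomials $P$ in the modes with $|n|\le\rho$. By \eqref{NR} and \eqref{div}, each of them satisfies
\[
\frac{\rd P}{\rd t}=i\Omega\omega P+O_{\rho,\mu}\big(\|u\|_0^3+\|u\|_0^4\big),\qquad|\omega|>\rho^{-1}.
\]
The error term is integrable over $(0,\infty)$ by \eqref{energy} and the Poincar\'e inequality. Hence
\[
\Big|\int_{t_0}^tJ_3\Big|\le C(\rho,\mu,E_0)\,|\Omega|^{-1}\qquad\text{for all }t\ge t_0 .
\]
As long as $\rho^{-1/2}\|u\|_1$ is below a small multiple of $\mu$, \eqref{H1} gives
\[
\frac{\rd}{\rd t}\|u\|_1^2\le C_1\mu^{-1}\|u\|_1^4+2J_3,
\]
with $C_1$ independent of $\rho$. Put $K_1=(K+1)e^{C_1E_0/\mu^2}$. Choose $\rho$ so that this smallness holds whenever $\|u\|_1^2\le2K_1$. Then choose $\Omega_0$ so that $2|\int_{t_0}^tJ_3|\le1$ for $|\Omega|\ge\Omega_0$. Gr\"onwall's inequality and \eqref{energy} improve the bound $\|u\|_1^2\le2K_1$ to $\|u\|_1^2\le K_1$. By continuity the latter holds for all $t\ge t_0$, which proves (ii).

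\emph{Step 4: data in $L^2$.} Take the solutions whose data are the Fourier truncations of $u_0$, and fix $\epsilon>0$. By \eqref{energy}, each of them satisfies $\|u(t_0)\|_1^2\le E_0/(2\mu\epsilon)$ at some $t_0\in(0,\epsilon)$. Step 2 bounds them uniformly in $L^\infty H^1\cap L^2H^2$ on $[\epsilon,\infty)$. Repeated use of \eqref{gron} from suitable later times then bounds them in every $H^s$ on $[2\epsilon,\infty)$.

By the Arzel\`a-Ascoli theorem, a subsequence converges to a smooth solution $u$ on $t>0$, with $\|u(t)\|_0^2\le E_0$. By \eqref{NR} and \eqref{div}, each Fourier coefficient is Lipschitz in time, uniformly along the sequence. So $u(t)\to u_0$ weakly in $L^2$ as $t\to0$, and the norm bound makes this convergence strong. Letting $t_0\to0$ in the energy equality on $[t_0,t]$ gives \eqref{energy}. This proves (iii). \qed

\appendix
\section{\bf Optimality of the Bandwidth}\label{s:opt}

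We prove Theorem \ref{thm:opt}. The sufficiency of both conditions is part of Theorem \ref{thm:est}. For necessity, let $N$ be large and $d=\delta(3N)$. We may assume that $Nd$ is large, since otherwise $d\lesssim N^{-1}$ already.

\emph{Part {\rm(i)}.} Consider the triad and the polarisations
\begin{gather*}
\xi_1=(2,0,0),\qquad\xi_2=(-1,0,1),\qquad\xi_3=(-1,0,-1),\\
\mathbf p_1=\mathbf p_3=(0,1,0),\qquad\mathbf p_2=(1,0,1).
\end{gather*}
With all signs positive, $\Phi=0$ at this triad. The field $U_0=\sum\mathbf p_j\sin(\xi_j\cdot x)$ is divergence-free, and so is
\[
U_0\cdot\nabla U_0=2\sin(\xi_2\cdot x)\big(\cos(\xi_1\cdot x)-\cos(\xi_3\cdot x)\big)\,(0,1,0).
\]
The mean value of its product with $\Delta U_0^h$, or with $\Delta U_0$, is $\frac12(|\xi_3|^2-|\xi_1|^2)=-1$.

Fix a small $r>0$. Let $\Gamma_j=\{n\in\Gamma:|n-N\xi_j|\le rN\}$, and put
\[
U=\mathbb P\sum_{j=1}^3\sum_{n\in\Gamma_j}\mathbf p_j\sin(n\cdot x).
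\]
Up to permutation and an overall sign, every triad in the spectrum of $U$ lies in $\Gamma_1\times\Gamma_2\times\Gamma_3$. The contribution of a retained triad to $\ip{\tB(U,U),\Delta U^h}$ is $N^3$ times a continuous function of $(n,k,m)/N$, and this function equals $-1$ at $\xi$. For small $r$, each contribution is therefore at most $-N^3/2$. The same holds with $\Delta U$ in place of $\Delta U^h$.

Since $v_1\ne v_3$, the gradient of $\Phi$ does not vanish at $\xi$. So the real triads with $|\Phi|\le d/2$ whose entries lie within $r/2$ of the $\xi_j$ have measure $\gtrsim d$. Rounding their dilates to the lattice changes $\Phi$ by $O(1/N)$. Hence $\gtrsim N^6d$ triads are retained, and
\[
-\ip{\tB(U,U),\Delta U^h}\gtrsim N^9d,\qquad-\ip{\tB(U,U),\Delta U}\gtrsim N^9d,\qquad\|U\|_s\approx N^{s+\frac32}.
\]
Estimate \eqref{hor} thus implies $N^9d\lesssim N^{17/2}$, that is, $d\lesssim N^{-1/2}$.

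Now take $u_0=-\varepsilon U/\|U\|_0$. For the local smooth solution with this datum, the derivatives of $\|u^h\|_1^2$ and $\|u\|_1^2$ at $t=0$ are both at least
\[
c\,\varepsilon^3N^{9/2}d-C\varepsilon^2\big(\mu N^4+|\Omega|N^2\big).
\]
If $N^{1/2}d$ is unbounded, then for any $\varepsilon>0$ this is positive for a suitable $N$.

\emph{Part {\rm(ii)}.} Exchange the second and third coordinates of the $\xi_j$ and the $\mathbf p_j$, which makes the triad horizontal. Restrict each $\Gamma_j$ further to $|n_3|\le rNd$. For $r\le\frac13$, every triad of $\Gamma_1\times\Gamma_2\times\Gamma_3$ now has $\omega_*\le d$, and there are $\gtrsim(N^3d)^2$ of them. As before,
\[
|\ip{\tB(U,U),\Delta U}|\gtrsim N^3(N^3d)^2,\qquad\|U\|_s\approx N^s(N^3d)^{1/2}.
\]
Estimate \eqref{comm} with $s=1$ implies $(N^3d)^{1/2}\lesssim N^{1+a}$, that is, $d\lesssim N^{2a-1}$. \qed

\end{document}
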